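# A Short Proof That Termination of Simple Randomized Loops is Decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meyer and Giesl proved that one can decide whether a simple randomized loop has finite expected runtime on all inputs. Such a loop has a linear guard and chooses at random between two commuting diagonalizable linear updates. We give a short, self-contained proof of their theorem, for all six semirings they consider and including the computation of non-termination witnesses. The proof shows that non-termination is equivalent to the solvability of one of finitely many systems of *linear* equations and inequalities. As a result, the decision procedure needs neither the first-order theory of the reals nor semialgebraic integer programming.

## 1 Introduction

A randomized program is *universally positively almost surely terminating* (UPAST) if its expected runtime is finite on every input. We study this property for loops

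$$\texttt{while } Cx>0\colon\quad x\leftarrow Ax\ \oplus_p\ Bx. \tag{1}$$

Each iteration applies $A$ with probability $p$ and $B$ otherwise, where the matrices $A$ and $B$ commute and are diagonalizable. Meyer and Giesl [13] showed that UPAST is decidable for these loops over $\mathbb N,\mathbb Z,\mathbb Q_{\ge0},\mathbb Q,\mathbb A_{\ge0}$, and $\mathbb A$, where $\mathbb A$ is the field of real algebraic numbers. They also showed how to compute a witness if the property fails.

*Our Contribution:* We reprove this result in full (Thm. 19), without using any lemma of [13]. The argument is simpler in five places.

1. A direct count (Lemma 9) replaces the analysis of successive returns to "safe regions" by ranking supermartingales.
2. One average over a square (Lemma 10) handles oscillating and slowly growing terms together. It replaces both the domination lemma and the two-variable version of Braverman's lemma in [13].
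3. Powers of one explicit polynomial (Lemma 12) replace a nested induction that treats roots of unity and irrational rotations separately.
4. Infinite expected runtime follows by comparing the positive and negative parts of one stopped random walk (Lemma 14). No sequence of auxiliary paths is needed.
5. The condition that we test is linear (Lemma 18). The condition tested in [13] involves moduli of complex linear forms, and is decided by real quantifier elimination or by the algorithm of Khachiyan and Porkolab [12].

*Related Work:* For deterministic linear loops, Tiwari [16] proved decidability over the reals and identified the role of positive eigenvalues. Braverman [4] treated the rationals and homogeneous loops over the integers. Affine integer loops were settled by Ouaknine et al. [14] for diagonalizable updates and by Hosseini et al. [10] in general; see [3] for a survey. Dong [6] decides whether commuting invertible matrices keep the whole orbit of some non-zero vector in a polyhedral cone. Karimov et al. [11] decide termination of non-deterministic linear constraint loops over the reals. Neither result concerns expected runtimes.

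The closest work is [13], and we keep several of its ideas. These are the two dominance orders, their comparison via the Gelfond–Schneider theorem, and the necessary condition on positive eigenvalues. They also include "boosting" an input by polynomials with non-negative coefficients, and combining optional stopping with Hoeffding's inequality. Our averaging step adapts the classical fact that the mean of a non-negative function bounds its Fourier coefficients; related one-variable statements appear in [2, 4]. Adding a multiple of the identity to separate a positive eigenvalue from others of equal modulus is familiar from Perron–Frobenius theory. The passage to a rational subspace in Lemma 18 follows Braverman [4].

*Outline of our Approach:* Sect. 2 describes an execution as a random walk in $\mathbb N^2$ that counts the two updates. Sect. 3 introduces two narrow *wedges*, one on each side of the expected direction of the walk. Within a wedge, the terms of the guard are ordered by growth. Sect. 4 shows that for a non-terminating input, the guard holds on arbitrarily large squares in one wedge. It follows that the input is a *candidate*, which is a linear condition. Sect. 5 turns any candidate into an input whose guard holds on a whole wedge, and then into a non-terminating input. Sect. 6 decides whether a candidate exists, and Sect. 7 concludes. All proofs are given in place.

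## 2 Loops & Termination

We write $[m]=\{1,\dots,m\}$ and $\min\varnothing=\infty$. Inequalities between vectors are componentwise. For a complex number $\gamma$, "$\gamma>0$" means that $\gamma$ is real and positive. We use exact computation with algebraic numbers freely [5]. Throughout,

$$\mathcal S\in\{\mathbb N,\mathbb Z,\mathbb Q_{\ge0},\mathbb Q,\mathbb A_{\ge0},\mathbb A\}.$$

**Definition 1 (Loops).** A *loop* over $\mathcal S$ is a program (1) with $m,n\ge1$, $C\in\mathbb A^{m\times n}$, $p\in\mathbb A\cap[0,1]$, and commuting matrices $A,B\in\mathcal S^{n\times n}$ that are diagonalizable over $\mathbb C$.

We fix a loop and assume $0<p<1$. If $p\in\{0,1\}$, we replace the unused matrix by the other one and set $p=\frac12$.

For $z=(j,k)\in\mathbb N^2$, let

$$M^z=A^jB^k,\qquad \|z\|=j+k,\qquad d(z)=j-p\|z\|.$$

Let $Z_t\in\mathbb N^2$ count how often $A$ and $B$ are chosen in the first $t$ tosses of an infinite sequence of independent coin tosses. Then $\|Z_t\|=t$, and $d(Z_t)$ is a random walk with mean zero. Since $A$ and $B$ commute, the state after $t$ iterations on input $x$ is $M^{Z_t}x$.

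**Definition 2 (Runtime & Non-Termination).** For $x\in\mathbb R^n$, let $G_x=\{z\in\mathbb N^2\mid CM^zx>0\}$. The *runtime* on $x$ is $L_x=\min\{t\mid Z_t\notin G_x\}$. The input $x$ is *non-terminating* if $\mathbb E(L_x)=\infty$. It is *eventually non-terminating* if some $M^zx$ is non-terminating. The loop is *terminating* on $\mathcal S^n$ if no $x\in\mathcal S^n$ is non-terminating.

Commuting diagonalizable matrices are simultaneously diagonalizable [9, Sect. 1.3]. So we can compute an invertible algebraic matrix $V$ with $V^{-1}AV=\operatorname{diag}(a_1,\dots,a_n)$ and $V^{-1}BV=\operatorname{diag}(b_1,\dots,b_n)$. We call $\mu_i=(a_i,b_i)$ an *eigenpair* and put $\Lambda=\{\mu_i\mid a_ib_i\ne0\}$.

For a pair $\mu=(a,b)$, we write $\mu^{(j,k)}=a^jb^k$ and $|\mu|=(|a|,|b|)$. The pair is *positive* if $a,b>0$. For $c\in[m]$, define the linear forms

$$\gamma_{c,i}(x)=(CV)_{c,i}\,(V^{-1}x)_i,\qquad \Gamma_{c,\mu}(x)=\sum_{i:\ \mu_i=\mu}\gamma_{c,i}(x).$$

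In particular, $\Gamma_{c,\mu}=0$ if $\mu$ is not an eigenpair. For all $z=(j,k)$ with $j,k\ge1$ and every polynomial $q$ in two variables, diagonalization gives

$$(CM^zx)_c=\sum_{\mu\in\Lambda}\Gamma_{c,\mu}(x)\,\mu^z, \tag{2}$$

$$\gamma_{c,i}\big(q(A,B)\,x\big)=q(\mu_i)\,\gamma_{c,i}(x). \tag{3}$$

**Example 3.** Let $p=\frac12$, $A=\operatorname{diag}(3,-3,1)$, and $B=\operatorname{diag}(1,1,3)$, with the guard $x_1+x_2-x_3>0\wedge x_3>0$. Then $\Lambda=\{(3,1),(-3,1),(1,3)\}$. At $z=(j,k)$, the two constraints have the values $3^jx_1+(-3)^jx_2-3^kx_3$ and $3^kx_3$.

Apart from effective linear algebra and Fourier–Motzkin elimination, we use three classical results.

- **Hoeffding's inequality** [8]. For $t\ge1$, $s\ge0$, and $\sigma\in\{+1,-1\}$, we have $\mathbb P(\sigma d(Z_t)\ge s)\le e^{-2s^2/t}$.
- **Wald's identity** [7]. If $T$ is a stopping time for the coin tosses with $\mathbb E(T)<\infty$, then $d(Z_T)$ is integrable and has mean $0$.
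- **The Gelfond–Schneider theorem** [1]. If $\alpha\in\mathbb A_{>0}\setminus\{1\}$ and $s\in\mathbb A\setminus\mathbb Q$, then $\alpha^s$ is transcendental.

## 3 On Growth Rates

The size of $\mu^z$ depends on the proportion of $A$-updates in $z$. For $\mu=(a,b)\in\Lambda$, let $\ell_\mu(s)=s\log|a|+(1-s)\log|b|$. Then for $z=(j,k)\ne(0,0)$,

$$|\mu^z|=\exp\big(\|z\|\cdot\ell_\mu(j/\|z\|)\big). \tag{4}$$

Two of the lines $\ell_\mu$ may cross at $p$. We choose a neighborhood of $p$ that contains no other crossing.

**Lemma 4 (Separating Growth Rates).** *For $\lambda,\mu\in\Lambda$ and $s\in\mathbb A$, the sign of $\ell_\lambda(s)-\ell_\mu(s)$ is computable. Moreover, one can compute a rational $\varepsilon$ with $0<\varepsilon<\min(p,1-p)$ such that for all $\lambda,\mu\in\Lambda$ with $|\lambda|\ne|\mu|$, we have $\ell_\lambda(s)\ne\ell_\mu(s)$ whenever $0<|s-p|\le\varepsilon$.*

*Proof.* The function $f=\ell_\lambda-\ell_\mu$ has the form $f(s)=\log(\alpha^s/\beta)$ with computable $\alpha,\beta\in\mathbb A_{>0}$. If $\alpha=1$ or $s\in\mathbb Q$, then $\alpha^s$ is algebraic, and we compare it with $\beta$ exactly. Otherwise, $\alpha^s\ne\beta$ by the Gelfond–Schneider theorem, and sufficiently precise approximations reveal the sign.

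If $|\lambda|\ne|\mu|$, then $f$ is affine and not identically zero, so it has at most one root. Hence every sufficiently small $\varepsilon$ works. A given $\varepsilon$ works for $f$ iff $f(s)\ne0$ and $f(p)f(s)\ge0$ at both points $s=p\pm\varepsilon$. So we can test $\varepsilon=\frac12,\frac14,\dots$ in turn. ∎

We fix this $\varepsilon$. From now on, $\sigma$ ranges over $\{+1,-1\}$, abbreviated as $\pm$ in subscripts.

**Definition 5 (Wedges & Orders).** The *wedge* on side $\sigma$ is

$$K_\sigma=\{z\in\mathbb N^2\setminus\{(0,0)\}\mid 0\le\sigma d(z)\le\varepsilon\|z\|\}.$$

A point of $K_\sigma$ is *inner* if both inequalities are strict. For $\mu,\lambda\in\Lambda$, we write $\mu\preceq_\sigma\lambda$ if $\ell_\mu(p+\sigma\varepsilon)\le\ell_\lambda(p+\sigma\varepsilon)$, and $\mu\succ_\sigma\lambda$ otherwise.

Thus $\preceq_\sigma$ is a computable total preorder that only depends on $|\mu|$ and $|\lambda|$. An *$N$-square* is a set $z+\{0,\dots,N-1\}^2$ with $z\in\mathbb N^2$.

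**Lemma 6 (Properties of Wedges).**

*(a) $K_\sigma$ is closed under addition, and both coordinates of each of its points are at least $1$.*

*(b) $K_\sigma$ contains a computable inner point, and an $N$-square for every $N$.*

*(c) If $\mu\preceq_\sigma\lambda$ and $z\in K_\sigma$, then $|\mu^z|\le|\lambda^z|$. The inequality is strict if $|\mu|\ne|\lambda|$ and $z$ is inner.*

*Proof.* The defining inequalities are homogeneous and linear in $z=(j,k)$. They say that $j/\|z\|$ lies in the closed interval between $p$ and $p+\sigma\varepsilon$, which is contained in $(0,1)$. This gives (a).

Any fraction in the interior of this interval yields an inner point $w$. At the multiples of $w$, the slack in both inequalities tends to infinity. So the $N$-square at a large enough multiple lies in $K_\sigma$, which proves (b).

For (c), the case $|\mu|=|\lambda|$ is trivial. Otherwise, by Lemma 4, $\ell_\lambda-\ell_\mu$ is positive at $p+\sigma\varepsilon$ and has no root in the interval, except possibly $p$. Now apply (4). ∎

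**Example 7.** In Ex. 3, the lines $s\log3$ and $(1-s)\log3$ cross at $p=\frac12$, and we can take $\varepsilon=\frac14$. Then $K_+$ is given by $1\le k\le j\le3k$. The pairs $(3,1)$ and $(-3,1)$ are tied in both orders. They lie above $(1,3)$ for $\sigma=+1$ and below it for $\sigma=-1$.

## 4 Positive Eigenpairs

We now show that every non-terminating input satisfies the following condition.

**Definition 8 (Candidates).** A vector $x\in\mathbb R^n$ is a *$\sigma$-candidate* if for every $c\in[m]$ there is a positive pair $\lambda_c\in\Lambda$ such that

$$\Gamma_{c,\lambda_c}(x)>0\qquad\text{and}\qquad\Gamma_{c,\mu}(x)=0\ \text{ for all }\mu\in\Lambda\text{ with }\mu\succ_\sigma\lambda_c. \tag{5}$$

We call $\lambda_1,\dots,\lambda_m$ its *leading pairs*. A *candidate* is a $\sigma$-candidate for some $\sigma$.

The first step uses no information about the shape of $G_x$.

**Lemma 9 (Large Squares).** *If $x$ is non-terminating, then there is a $\sigma$ such that $G_x\cap K_\sigma$ contains an $N$-square for every $N$.*

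*Proof.* Suppose not. Then there is an $N$ such that neither $G_x\cap K_+$ nor $G_x\cap K_-$ contains an $N$-square. Fix $N$-squares $\Box_+\subseteq K_+$ and $\Box_-\subseteq K_-$, and let $h$ be the largest value of $\|\cdot\|$ on them. Put $K=K_+\cup K_-$.

For $z\in K_\sigma$, the $N$-square $z+\Box_\sigma$ lies in $K_\sigma$, so it contains a point outside $G_x$. Hence from every point of $K$, some sequence of at most $h$ tosses leads out of $G_x$. This sequence has probability at least $\eta=\min(p,1-p)^h$, independently of the earlier tosses. Therefore,

$$\eta\cdot\mathbb P(L_x>t,\ Z_t\in K)\le\mathbb P(t<L_x\le t+h).$$

The right-hand sides sum to at most $h$ over all $t$, because at most $h$ of these events occur together. For $t\ge1$, $Z_t\notin K$ means $|d(Z_t)|>\varepsilon t$. So Hoeffding's inequality gives

$$\mathbb E(L_x)=\sum_{t\ge0}\mathbb P(L_x>t)\le\frac h\eta+\sum_{t\ge0}\mathbb P(Z_t\notin K)\le\frac h\eta+\sum_{t\ge0}2e^{-2\varepsilon^2t}<\infty,$$

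a contradiction. ∎

Averaging over these squares recovers the largest terms of (2).

**Lemma 10 (Non-Terminating Inputs are Candidates).** *Every non-terminating $x\in\mathbb R^n$ is a candidate.*

*Proof.* Take $\sigma$ and $N$-squares $\Box_N\subseteq G_x\cap K_\sigma$ from Lemma 9. Fix $c\in[m]$, and write $u(z)=(CM^zx)_c$ and $\Gamma_\kappa=\Gamma_{c,\kappa}(x)$. On the squares, $u$ is positive and given by (2). So $\Gamma_\kappa\ne0$ for some $\kappa\in\Lambda$. Let $\mu$ be $\preceq_\sigma$-maximal among these pairs, and put $\lambda=|\mu|$. We claim that

$$\lim_{N\to\infty}\ \frac1{N^2}\sum_{z\in\Box_N}\frac{u(z)}{\nu^z}=\Gamma_\nu\qquad\text{for }\nu\in\{\mu,\lambda\}. \tag{6}$$

Substitute (2) for $u(z)$. The term of $\nu$ contributes exactly $\Gamma_\nu$; if $\nu\notin\Lambda$, there is no such term and $\Gamma_\nu=0$. Every other non-zero term contributes $\Gamma_\kappa$ times the average of $\omega^z$, where $\omega=(\omega_1,\omega_2)\ne(1,1)$ is the componentwise quotient $\kappa/\nu$. Since $\kappa\preceq_\sigma\mu$, Lemma 6(c) gives $|\omega^z|\le1$ on $\Box_N$.

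Assume $\omega_1\ne1$; the case $\omega_2\ne1$ is symmetric. If the second coordinate of $z$ is fixed, the values $\omega^z$ on $\Box_N$ form a geometric progression with ratio $\omega_1$. Its first and last terms have modulus at most $1$, so its sum has modulus at most $(1+|\omega_1|)/|1-\omega_1|$. There are $N$ such progressions. Hence the average of $\omega^z$ is $O(1/N)$, which proves (6).

On the squares, we have $|u(z)/\mu^z|=u(z)/\lambda^z$. By (6) and the triangle inequality, $\Gamma_\lambda$ is real and $\Gamma_\lambda\ge|\Gamma_\mu|>0$. In particular, $\lambda\in\Lambda$. As $\lambda=|\mu|$ and $\mu$ is maximal, (5) holds with $\lambda_c=\lambda$. ∎

**Example 11.** In Ex. 3, the second constraint forces $x_3>0$ for every candidate. The pair $(1,3)$ then has a negative coefficient in the first constraint, so $\sigma=+1$ and $\lambda_1=(3,1)$. Thus, the candidates are the vectors with $x_1,x_3>0$. A candidate need not be eventually non-terminating: for $x=(1,2,1)$, the first constraint fails whenever $j$ is odd.

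## 5 Towards Non-Terminating Inputs

To obtain a non-terminating input from a candidate, we first make each leading coefficient outweigh all the others in its constraint. For a $\sigma$-candidate with leading pairs $\lambda_c$, let

$$J_c=\{i\in[n]\mid\mu_i\in\Lambda\setminus\{\lambda_c\},\ \mu_i\preceq_\sigma\lambda_c\}.$$

**Lemma 12 (Boosting).** *From a $\sigma$-candidate $x\in\mathcal S^n$, one can compute a $\sigma$-candidate $y\in\mathcal S^n$ with the same leading pairs such that*

$$\Gamma_{c,\lambda_c}(y)>\sum_{i\in J_c}|\gamma_{c,i}(y)|\qquad\text{for all }c\in[m]. \tag{7}$$

*Every such $y$ satisfies $K_\sigma\subseteq G_y$.*

*Proof.* Choose an inner point $w=(w_1,w_2)$ of $K_\sigma$. For an integer $r\ge1$, let

$$q(a,b)=a^{w_1}b^{w_2}(r+a+b).$$

For $c\in[m]$ and $i\in J_c$, write $\lambda_c=(a,b)$. Then $q(\lambda_c)>0$ and

$$\frac{|q(\mu_i)|}{q(\lambda_c)}=\frac{|\mu_i^w|}{\lambda_c^w}\cdot\frac{|r+a_i+b_i|}{r+a+b}.$$

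If $|\mu_i|=\lambda_c$, then the first factor is $1$. The second is less than $1$ by the triangle inequality, which is strict because $\mu_i\ne\lambda_c$ is not positive. If $|\mu_i|\ne\lambda_c$, then the first factor is less than $1$ by Lemma 6(c), and the second tends to $1$ as $r\to\infty$. So by trying $r=1,2,\dots$, we find an $r$ for which all these ratios are less than $1$.

Let $y=q(A,B)^Nx$. Since $q$ has coefficients in $\mathbb N$, we have $y\in\mathcal S^n$. By (3), passing from $x$ to $y$ multiplies each $\gamma_{c,i}$ by $q(\mu_i)^N$. Hence (5) is preserved, and (7) holds for all large $N$. We find such an $N$ by testing $N=1,2,\dots$.

Finally, for $z\in K_\sigma$, (2), (5), Lemma 6(c), and (7) give

$$(CM^zy)_c=\Gamma_{c,\lambda_c}(y)\,\lambda_c^z+\sum_{i\in J_c}\gamma_{c,i}(y)\,\mu_i^z\ \ge\ \lambda_c^z\Big(\Gamma_{c,\lambda_c}(y)-\sum_{i\in J_c}|\gamma_{c,i}(y)|\Big)>0.\qquad∎$$

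**Example 13.** We continue Ex. 11 with $w=(2,1)$ and $r=1$. Then $q(A,B)=\operatorname{diag}(45,-9,15)$ maps $x=(1,2,1)$ to $y=(45,-18,15)$. This vector satisfies (7), since $45>18+15$ and $15>0$.

It remains to show that the walk needs infinite expected time to leave a wedge, if it starts far enough from the outer boundary.

**Lemma 14 (Staying in a Wedge).** *One can compute a point $v\in K_\sigma$ such that $M^vy$ is non-terminating for every $y$ with $K_\sigma\subseteq G_y$.*

*Proof.* Let $R=\varepsilon^{-7}$. By taking a large multiple of an inner point, we find $v\in K_\sigma$ with $\sigma d(v)\le\varepsilon\|v\|-R$. Put

$$X_t=\sigma d(Z_t),\qquad T=\min\{t\mid X_t<0\ \text{ or }\ X_t>\varepsilon t+R\}.$$

For $t<T$, we have $v+Z_t\in K_\sigma\subseteq G_y$. So the runtime on $M^vy$ is at least $T$, and it suffices to show $\mathbb E(T)=\infty$.

Suppose that $\mathbb E(T)<\infty$. By Wald's identity, the positive part $X_T^+$ and the negative part $X_T^-$ have the same mean. Depending on $\sigma$, either $X_1=-p$ with probability $1-p$, or $X_1=-(1-p)$ with probability $p$. On this event $T=1$, and thus

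$$\mathbb E(X_T^-)\ge p(1-p)>\varepsilon^2.$$

On the other hand, $X_T>0$ implies $X_T>\varepsilon T+R$, and we always have $X_t\le t$. Since $2(\varepsilon t+R)^2/t\ge2\varepsilon^2t+4\varepsilon R$, Hoeffding's inequality yields

$$\mathbb E(X_T^+)\le\sum_{t\ge1}t\cdot\mathbb P(X_t>\varepsilon t+R)\le e^{-4\varepsilon R}\sum_{t\ge1}t\,e^{-2\varepsilon^2t}\le\frac1{4\varepsilon R}\cdot\frac1{4\varepsilon^4}=\frac{\varepsilon^2}{16}.$$

Here we used $e^{-\alpha}\le1/\alpha$ and $\sum_{t\ge1}te^{-\alpha t}=(e^{\alpha/2}-e^{-\alpha/2})^{-2}\le\alpha^{-2}$ for $\alpha>0$. The two bounds contradict each other. ∎

**Corollary 15 (Characterizing Termination).** *A loop is terminating on $\mathcal S^n$ iff $\mathcal S^n$ contains no candidate.*

*Proof.* A non-terminating input is a candidate by Lemma 10. Conversely, Lemmas 12 and 14 turn a candidate in $\mathcal S^n$ into a non-terminating input $M^vy\in\mathcal S^n$. ∎

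The theorem in [13] promises a witness from a particular set $W$. We recall its definition and check that our $y$ belongs to it. This is not needed for decidability or for computing a non-terminating input.

**Definition 16 (Witnesses [13, Sect. 3 and 5]).** Group the indices $i$ with $\mu_i\in\Lambda$ by the value of $|\mu_i|$. Order the groups lexicographically by $(\mathfrak i,\sigma\mathfrak o)$, where $\mathfrak i=|a_i|^p|b_i|^{1-p}$ and $\mathfrak o=|a_i|/|b_i|$. Given $c$ and $y$, discard every group $D$ with $\sum_{i\in D}\gamma_{c,i}(y)\mu_i^z=0$ for all $z\in\mathbb N^2$. Let $D_{\sigma,c,y}$ be the largest remaining group, or $\varnothing$ if none remains. Then $W$ consists of all $y\in\mathbb A^n$ for which there is a $\sigma$ such that for all $c\in[m]$,

$$\sum_{i\in D_{\sigma,c,y},\ \mu_i\text{ positive}}\gamma_{c,i}(y)\ >\sum_{i\in D_{\sigma,c,y},\ \mu_i\text{ not positive}}|\gamma_{c,i}(y)|.$$

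**Lemma 17 (Boosted Candidates are Witnesses).** *The vector $y$ from Lemma 12 lies in $W$.*

*Proof.* We have $\ell_{\mu_i}(p+\sigma\delta)=\log\mathfrak i+\sigma\delta\log\mathfrak o$. By Lemma 4, the order of these values is the same for all $\delta\in(0,\varepsilon]$. Taking $\delta$ small shows that $\preceq_\sigma$ induces the lexicographic order of Def. 16.

By (5), all groups above that of $\lambda_c$ are discarded. In the group of $\lambda_c$, the only positive pair is $\lambda_c$, and the indices of all other pairs lie in $J_c$. So by (7), the sum of this group is non-zero at $z=(0,0)$. Hence this group is $D_{\sigma,c,y}$, and (7) implies the required inequality. ∎

## 6 Deciding PAST

Fix $\sigma$ and the leading pairs, and split the forms in (5) into real and imaginary parts. Then the candidate condition becomes a system

$$Ux=0,\qquad Fx>0, \tag{8}$$

where $U$ and $F$ are computable matrices over $\mathbb A$.

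**Lemma 18 (Solving Linear Systems).** *One can decide whether (8) has a solution in $\mathcal S^n$, and compute one if it does.*

*Proof.* For $\mathcal S=\mathbb A$, use Fourier–Motzkin elimination [15], and for $\mathcal S=\mathbb A_{\ge0}$, first add $x\ge0$. The method handles strict and weak inequalities and uses only field operations and comparisons. So it finds a solution over $\mathbb A$ whenever there is one over $\mathbb R$.

Now let $\mathcal S\in\{\mathbb Q,\mathbb Q_{\ge0}\}$. Compute a $\mathbb Q$-basis $\theta_1,\dots,\theta_e$ of the number field generated by the entries of $U$, and write $U=\sum_l\theta_lU_l$ with rational matrices $U_l$. A rational vector $x$ satisfies $Ux=0$ iff $U_lx=0$ for all $l$. So we may replace the equations of (8) by these rational equations.

The new system has a rational solution iff it has a real one, because rational points are dense in the kernel of a rational matrix and $Fx>0$ is an open condition. The same holds for non-negative solutions. To see this, take a non-negative real solution and add the equation $x_i=0$ for each of its zero coordinates before approximating it. Its other coordinates stay positive under small perturbations. Thus solvability is decided as in the first paragraph, and a rational solution can then be found by enumeration.

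Finally, (8) is homogeneous. Clearing denominators reduces $\mathbb Z$ to $\mathbb Q$, and $\mathbb N$ to $\mathbb Q_{\ge0}$. ∎

**Theorem 19 (Deciding PAST; Meyer and Giesl [13]).** *For every $\mathcal S\in\{\mathbb N,\mathbb Z,\mathbb Q_{\ge0},\mathbb Q,\mathbb A_{\ge0},\mathbb A\}$, it is decidable whether a given loop over $\mathcal S$ is terminating on $\mathcal S^n$. If it is not, then one can compute an eventually non-terminating witness $y\in W\cap\mathcal S^n$ as well as a non-terminating input in $\mathcal S^n$.*

*Proof.* Compute $\Lambda$, the forms $\Gamma_{c,\mu}$, and, by Lemma 4, the number $\varepsilon$ and both orders. There are at most $2n^m$ choices of $\sigma$ and of positive pairs $\lambda_1,\dots,\lambda_m\in\Lambda$. Apply Lemma 18 to the system (8) for each choice.

If none of these systems has a solution in $\mathcal S^n$, then the loop is terminating by Cor. 15. Otherwise, we obtain a candidate in $\mathcal S^n$. From it, Lemmas 12 and 17 compute $y\in W\cap\mathcal S^n$, and Lemma 14 computes $v$ such that $M^vy\in\mathcal S^n$ is non-terminating. In particular, $y$ is eventually non-terminating. ∎

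**Remark 20 (Real Inputs).** Lemma 10 applies to all real inputs, and (8) is solvable over $\mathbb R$ iff it is solvable over $\mathbb A$. So a loop is terminating on $\mathbb R^n$ iff it is terminating on $\mathbb A^n$. The same holds for non-negative inputs if $A$ and $B$ are non-negative. This recovers the corresponding remark in [13].

**Remark 21 (Comparing Powers is Unavoidable).** Let $A=\operatorname{diag}(a,a')$ and $B=\operatorname{diag}(b,b')$ have positive algebraic diagonal entries, and take the guard $x_1-x_2>0\wedge x_2>0$. By Cor. 15, this loop is non-terminating on $\mathbb A^2$ iff $a^pb^{1-p}\ge(a')^p(b')^{1-p}$. So every proof of Thm. 19 yields a procedure for these comparisons, which are our only use of the Gelfond–Schneider theorem.

## 7 Conclusion

*Conclusion:* We gave a short proof that UPAST is decidable for simple randomized loops and that witnesses can be computed. The main observation is that the necessary condition for non-termination can itself serve as the test. It is linear, it follows from an average over large squares, and powers of a single polynomial turn any of its solutions into an eventually non-terminating input.

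*Future Work:* Since the test is linear, an implementation for integer and rational inputs no longer depends on the algorithm of [12]. We have not carried out such an implementation. It would also be interesting to treat three or more commuting updates. There, the deviation from the expected direction has dimension at least two, so Lemma 14 would have to be replaced by a criterion for exit times from higher-dimensional cones.
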